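\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CRS}{\mathcal{C}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1}}

\title{From braid groups to mapping class groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chen--Mukherjea classification of homomorphisms from the braid group on $n$ strands to the pure mapping class group of a genus $g$ surface. For $n\ge 26$, $g\le n-3$ and any number of punctures, such a homomorphism is cyclic or, up to transvection and sign, sends the generators to the Dehn twists about a chain. The proof uses the reducing curves of differences of commuting generators, together with a dimension count in homology.
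\end{abstract}

\maketitle

\section{Introduction}

The \emph{braid group} $B_n$ is the fundamental group of the space of $n$-element subsets of $\C$. We write $\sigma_1,\dots,\sigma_{n-1}$ for its usual generators. Let $S_{g,p}$ be the oriented genus $g$ surface with $p$ punctures, and let $\PMod(S_{g,p})$ be the group of its orientation-preserving mapping classes that fix every puncture. Homomorphisms $B_n\to\PMod(S_{g,p})$, known as \emph{geometric representations}, are the monodromies of surface bundles over the configuration space. Castel \cite{Castel} determined them for $n\ge 6$ and $g\le n/2$. For large $n$, Chen--Mukherjea \cite{CM} nearly doubled the range of $g$. The purpose of this paper is to give a simpler proof of their theorem.

Write $\iota$ for geometric intersection number and $T_c$ for the Dehn twist about a curve $c$. Curves $c_1,\dots,c_{n-1}$ form a \emph{chain} if $\iota(c_i,c_j)$ is $1$ when $|i-j|=1$ and is $0$ otherwise. Each chain determines a \emph{standard} and a \emph{negative-standard} homomorphism:
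\[
\rho_s(\sigma_i)=T_{c_i},\qquad \rho_{-s}(\sigma_i)=T_{c_i}^{-1}.
\]
If $\tau\in\PMod(S_{g,p})$ centralizes the image of a homomorphism $\rho$, then $\sigma_i\mapsto\tau\rho(\sigma_i)$ is again a homomorphism, called a \emph{transvection} of $\rho$. The transvections of the trivial homomorphism are the homomorphisms with cyclic image.

\begin{theorem}\label{main}
Let $n\ge 26$, $g\le n-3$ and $p\ge 0$. Every homomorphism $\rho:B_n\to\PMod(S_{g,p})$ is a transvection of the trivial homomorphism, or of $\rho_s$ or $\rho_{-s}$ for some chain.
\end{theorem}

\p{Two remarks about Theorem \ref{main}.}
\begin{itemize}
\item The hypotheses of \cite[Theorem 1.1]{CM} are $k=\lfloor n/2\rfloor\ge 13$ and $g\le 2k-3$, so Theorem \ref{main} contains that result. It also covers $g=n-3$ for odd $n$, and so reaches the genus bound announced in the abstract of \cite{CM}.
\item As Chen--Mukherjea observe, superelliptic families limit the genus. When $3$ divides $n$, the curves $y^3=\prod_{i=1}^n(x-x_i)$ have genus $n-2$, and their monodromy is not on the list.
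\end{itemize}

\p{Prior results.}
Apart from \cite{Castel,CM}, the closest work is that of Stukow--Szepietowski \cite{SS}, who adapt the method of \cite{CM} to nonorientable surfaces. Homomorphisms between mapping class groups are classified in a comparable range by Aramayona--Souto \cite{AS}. For homomorphisms between braid groups, see Chen--Kordek--Margalit \cite{CKM} and De Pool--Huxford--Minahan--Schillewaert \cite{DHMS}. Our proof depends on none of these classifications.

\p{Comparison of methods.}
Chen--Mukherjea first forget the punctures, and then distinguish five cases according to the Nielsen--Thurston type and the reducing curves of the images of the generators. They control the action on these curves with theorems of Artin and Lin on permutation representations of $B_n$. In the last case they list the possible configurations of curves, build the transvection by gluing maps of subsurfaces, and restore the punctures.

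We study the \emph{differences} $\rho(\sigma_i\sigma_j^{-1})$ of the odd generators instead. Transvections do not change these elements, and their reducing curves are all of one kind (Proposition \ref{prop:types}). The theorems of Artin and Lin are then unnecessary. One argument with the intersection form replaces the list of configurations, and the transvection is given by a formula. We keep the punctures throughout, as \cite{SS} does with boundary components. In particular we avoid the description in \cite[Section 10.3]{CM} of how canonical reduction systems change when punctures are forgotten, which fails in general \cite[Section 3]{SS}.

\p{Key ingredients of our proof.}
We quote only the classical results stated in Fact \ref{fact:braid}(c), Theorem \ref{thm:index} and Fact \ref{fact:mcg}, but several ideas are borrowed. The total symmetry of the odd generators and of their differences is due to Kordek--Margalit \cite{KM}. Comparing $\binom k2$ with the size of a multicurve comes from \cite{KM,CM}, and the division into big and small pieces comes from \cite{CM}. Lemma \ref{lem:collapse}, which disposes of pseudo-Anosov maps, twists and torsion alike, is a relative of the bounds on totally symmetric sets in \cite{CKLP,CS}. Step 3 of Lemma \ref{lem:annulus} is modeled on the treatment of genus one subsurfaces in \cite[Section 10.2]{CM}. Similar sequences of subspaces occur in work of Formanek \cite{Formanek} and Sysoeva \cite{Sysoeva} on linear representations.

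\p{Outline of the paper.}
Section \ref{sec:tss} collects the tools. Section \ref{sec:curves} attaches a multicurve $M$ to $\rho$ and classifies its curves. Sections \ref{sec:empty} and \ref{sec:nonempty} prove Theorem \ref{main} when $M$ is empty and nonempty, respectively.

\section{Totally symmetric sets and their differences}\label{sec:tss}

In this section we fix notation and state the facts that we need. For the whole paper, $\rho$ is as in Theorem \ref{main}, $S=S_{g,p}$ and $k=\lfloor n/2\rfloor$. Thus
\[
k\ge 13\qquad\text{and}\qquad g\le n-3\le 2k-2.
\]
We may assume that $\chi(S)<0$. Indeed, a sphere with at most two punctures has trivial pure mapping class group, and the torus has the same curves and the same mapping class group as the once-punctured torus. Braids act through $\rho$ on isotopy classes of curves and subsurfaces of $S$. They also act on the homology of the closed surface $S_g$ obtained by filling in the punctures.

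\subsection{Generators of the braid group}
Let $\delta=\sigma_1\sigma_2\cdots\sigma_{n-1}$, so that $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $i\le n-2$.

\begin{fact}\label{fact:braid}
The following hold in every braid group on $n\ge 5$ strands.
\begin{itemize}
\item[(a)] If $j\ge i+2$, the pair $(\sigma_i,\sigma_j)$ is conjugate to the pair $(\sigma_1,\sigma_3)$.
\item[(b)] A homomorphism that identifies $\sigma_1$ with $\sigma_3$ identifies all the $\sigma_i$.
\item[(c)] The centralizer of $\sigma_1$ is generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and $\sigma_3,\sigma_4,\dots,\sigma_{n-1}$.
\end{itemize}
\end{fact}

For (a), conjugate by a power of $\delta$ and then by a power of $\sigma_3\sigma_4\cdots\sigma_{n-1}$. In (b), the images of $\sigma_3$ and $\sigma_4$ commute, so the braid relation makes them equal; now conjugate by powers of $\delta$. For (c), see \cite{FRZ}.

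\p{The odd generators.}
Put $I=\{1,3,\dots,2k-1\}$, and let $G$ be the group of braids that permute $\{\sigma_i\mid i\in I\}$ under conjugation. For $i,i+2\in I$, the braid $\sigma_{i+1}\sigma_i\sigma_{i+2}\sigma_{i+1}$ exchanges $\sigma_i$ with $\sigma_{i+2}$ and commutes with the other odd generators. Hence $G\to\Sym(I)$ is onto. In the language of \cite{KM}, the odd generators form a \emph{totally symmetric set}.

The odd generators are a basis of a free abelian subgroup of $G$. For $J\subset I$, let $L_J$ be the subgroup generated by the $\sigma_i\sigma_j^{-1}$ with $i,j\in J$. Using exponents as coordinates, we write
\[
L_J=\Big\{v\in\Z^J\ \Big|\ \sum_{j\in J}v_j=0\Big\}.
\]
Conjugation by $G$ permutes the coordinates of $L_I$.

\subsection{Two properties of the symmetric group}
The first property is classical. It is the case $r=2$ of \cite[Theorem 5.2B]{DM}.

\begin{theorem}\label{thm:index}
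For $|I|=k\ge 13$, every subgroup of $\Sym(I)$ of index less than $\binom k2$ contains $\Alt(I-\{i\})$ for some $i\in I$.
\end{theorem}

Call a homomorphism defined on $L_J$ \emph{symmetric} if its kernel is invariant under $\Alt(J)$.

\begin{lemma}\label{lem:collapse}
Let $|J|\ge 5$. If the image $F$ of a symmetric homomorphism on $L_J$ can be generated by fewer than $|J|-2$ elements, then $F$ is trivial.
\end{lemma}

\begin{proof}
Write $F$ additively and let $q$ be a prime. Then $F/qF=V/K$, where $V\subset\mathbb F_q^J$ is the space of vectors with sum zero and $K$ is an $\Alt(J)$-invariant subspace. Since $\dim V=|J|-1$, we have $\dim K\ge 2$. So $K$ contains a vector $v$ with $v_a\ne v_b$ for some $a,b\in J$.

Let $\gamma$ be a $3$-cycle taking $a$ to $b$. The vector $w=v-\gamma v\in K$ has $w_b\ne 0$ and at most three nonzero coordinates. Choose distinct $x,y\in J$ with $w_x=w_y=0$. Then $K$ contains
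\[
w-(b\ x\ y)\,w=w_b(e_b-e_x),
\]
and the $\Alt(J)$-orbit of this vector spans $V$. Hence $F=qF$ for every prime $q$. A finitely generated abelian group with this property is trivial.
\end{proof}

\subsection{Canonical reduction systems}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. A \emph{multicurve} is a possibly empty set of pairwise disjoint curves. We regard each component $R$ of the complement of a multicurve as a punctured surface. A mapping class that preserves the multicurve and $R$ restricts to an element of the mapping class group $\Mod(R)$, in which punctures may be permuted.

The \emph{canonical reduction system} $\CRS(f)$ of a mapping class $f$ consists of the curves $c$ such that $c$ has finite $f$-orbit and every curve crossing $c$ has infinite $f$-orbit.

\begin{fact}\label{fact:mcg}
Let $\Sigma$ be a connected oriented surface of finite type without boundary, with $\chi(\Sigma)<0$, and let $f,h\in\Mod(\Sigma)$.
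\begin{itemize}
\item[(a)] We have $\CRS(hfh^{-1})=h\,\CRS(f)$. If $f$ and $h$ commute, $\CRS(f)\cup\CRS(h)$ is a multicurve.
\item[(b)] Suppose $f$ preserves a multicurve $M\supset\CRS(f)$. Then some positive power of $f$ fixes each curve of $M$ and each component of $\Sigma-M$, and its restriction to each component is trivial or pseudo-Anosov.
\item[(c)] A pseudo-Anosov element has virtually cyclic centralizer.
\item[(d)] Suppose $f$ preserves a multicurve $M$ and each component of $\Sigma-M$, and restricts trivially to each component. Then $f$ is a multitwist $\prod_{c\in M}T_c^{m_c}$, and $\CRS(f)=\{c\mid m_c\ne 0\}$.
\item[(e)] A finite subgroup of $\Mod(\Sigma)$ that fixes a puncture is cyclic. If $\Sigma$ is closed of genus $g$, every finite subgroup has order at most $84(g-1)$.
\item[(f)] For curves $a,b$ and $m\in\Z$, we have $\iota(T_b^m(a),a)=|m|\,\iota(a,b)^2$.
\end{itemize}
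\end{fact}

See \cite{BLM} for (a) and (b), \cite{McCarthy,Ivanov} for (c), and \cite[Chapters 3, 7 and 13]{FM} for the rest.

\section{Classifying the reducing curves of the differences}\label{sec:curves}

For distinct $i,j\in I$, put $d_{ij}=\rho(\sigma_i\sigma_j^{-1})$, and let
\[
M=\bigcup_{i\ne j}\CRS(d_{ij}).
\]
By Fact \ref{fact:mcg}(a), $M$ is a $G$-invariant multicurve. We call the components of $S-M$ \emph{pieces}. This section proves the following description of $M$.

\begin{proposition}\label{prop:types}
There is a decomposition $M=\bigsqcup_{i\in I}A_i$ such that $\CRS(d_{ij})=A_i\cup A_j$ for all distinct $i,j\in I$.
\end{proposition}

We need two lemmas. The first says that every curve of $M$ has a large stabilizer.

\begin{lemma}\label{lem:stabilizer}
For each $c\in M$ there is an $i\in I$ such that every element of $\Alt(I-\{i\})$ is induced by an element of $G$ fixing $c$ and each of its two sides.
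\end{lemma}

\begin{proof}
Let $O\subset M$ be the $G$-orbit of $c$. We claim that $|O|<\binom k2$, and may assume that $|O|\ge 3$. Since $G$ fixes the punctures of $S$, a component of $S-O$ that contains one of them is $G$-invariant. It is therefore adjacent to every curve of $O$, and so to at least three curves. It follows that every component of $S_g-O$ has negative Euler characteristic. Hence
\[
|O|\le 3g-3\le 6k-9<\binom k2.
\]
By Theorem \ref{thm:index}, the image in $\Sym(I)$ of the stabilizer of $c$ contains some $\Alt(I-\{i\})$. The subgroup fixing each side of $c$ has index at most $2$ in the stabilizer. Its image still contains this alternating group, which has no subgroup of index $2$.
\end{proof}

\begin{lemma}\label{lem:power}
There is an $N\ge 1$ such that the elements $\rho(v)^N$, $v\in L_I$, fix each curve of $M$ and each piece, and their restrictions to any one piece form a cyclic group.
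\end{lemma}

\begin{proof}
Choose $N$ so that every $d_{ij}^N$ is as in Fact \ref{fact:mcg}(b). On a given piece these elements generate an abelian group, which is trivial or centralizes a pseudo-Anosov element. By Fact \ref{fact:mcg}(c), it is the product of a cyclic group and a finite group. Replace $N$ by a multiple that kills the finite factors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
Let $c\in M$, take $i$ from Lemma \ref{lem:stabilizer}, and put $J=I-\{i\}$. Let $Z$ be the component of $S-(M-\{c\})$ containing $c$. It is the union of $c$ and the one or two adjacent pieces. Consider
\[
\phi:L_J\to\Mod(Z),\qquad \phi(v)=\rho(v)^N|_Z .
\]
The stabilizer of $c$ in $G$ preserves $Z$ and induces all of $\Alt(J)$, so $\phi$ is symmetric. Cutting along $c$ maps $\phi(L_J)$ into a product of at most two cyclic groups, by Lemma \ref{lem:power}. The kernel of this map lies in $\langle T_c\rangle$, by Fact \ref{fact:mcg}(d). So $\phi(L_J)$ can be generated by three elements, and Lemma \ref{lem:collapse} shows that it is trivial.

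Thus, for distinct $j,l\in J$, the element $d_{jl}^N$ fixes every curve in $Z$. Some of these curves cross $c$, so $c\notin\CRS(d_{jl})$. Since $c\in M$, it must lie in $\CRS(d_{ij})=\CRS(d_{ji})$ for some $j\in J$. It then does so for every $j\in J$, because $\Alt(J)$ is transitive. In short, $c\in\CRS(d_{ab})$ if and only if $i\in\{a,b\}$. This condition determines $i$, which we call the \emph{type} of $c$. Let $A_i$ be the set of curves of type $i$.
\end{proof}

For distinct $i,j,l\in I$, the proposition gives
\begin{equation}\label{eq:A}
A_i=\CRS(d_{ij})\cap\CRS(d_{il}).
\end{equation}
Hence $G$ permutes the sets $A_i$ as it permutes their indices. Moreover, any braid that commutes with $\sigma_i$, $\sigma_j$ and $\sigma_l$ preserves each of $A_i$, $A_j$ and $A_l$.

\section{Case (1): $M$ is empty}\label{sec:empty}

This section accounts for the cyclic homomorphisms.

\begin{proposition}\label{prop:empty}
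If $M$ is empty, then $\rho$ is a transvection of the trivial homomorphism.
\end{proposition}

We deduce this from a lemma that also serves in Case (2).

\begin{lemma}\label{lem:multitwist}
Suppose that there are at most two pieces and that each $A_i$ has at most one curve. Then each $d_{ij}$ is a multitwist about $M$.
\end{lemma}

\begin{proof}
The group $G$ acts on the set of pieces through a group of order at most $2$, so its commutator subgroup preserves each piece $R$. This subgroup maps onto $\Alt(I)$. It also contains $L_I$, because the odd generators are conjugate in $G$. We obtain a symmetric homomorphism
\[
\phi:L_I\to\Mod(R),\qquad \phi(v)=\rho(v)|_R .
\]
The homomorphism $v\mapsto\phi(v)^N$ is also symmetric, and its image is cyclic. By Lemma \ref{lem:collapse} it is trivial, so $F=\phi(L_I)$ is finite.

We now use Fact \ref{fact:mcg}(e). Suppose first that $R$ has a puncture. Since $L_I$ fixes each puncture of $S$ and preserves each $A_i$, the $F$-orbit of this puncture has at most two elements. So $F$ has a cyclic subgroup of index at most $2$, and is generated by two elements. If $R$ has no puncture, then $R=S_g$ and
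\[
|F|\le 84(g-1)\le 84(2k-3)<2^{k-2}.
\]
Either way $F$ is generated by fewer than $k-2$ elements, so it is trivial by Lemma \ref{lem:collapse}. This holds for every piece, and Fact \ref{fact:mcg}(d) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:empty}]
Lemma \ref{lem:multitwist} gives $d_{13}=1$. By Fact \ref{fact:braid}(b), all the $\rho(\sigma_i)$ are equal.
\end{proof}

\section{Case (2): $M$ is nonempty}\label{sec:nonempty}

From now on $M$ is nonempty, so every $A_i$ is nonempty. The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{prop:nonempty}
If $M$ is nonempty, then $\rho$ is a transvection of $\rho_s$ or $\rho_{-s}$ for some chain.
\end{proposition}

We first enlarge $A_i$ to a subsurface $Y_i$. We then use homology to show that $Y_i$ is an annulus, and finally read off the transvection.

\subsection{The subsurfaces $Y_i$}
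Call a piece \emph{big} if it is adjacent to curves of every type, and \emph{small of type $i$} if all its adjacent curves have type $i$. Choose disjoint closed annular neighborhoods of the curves of $M$. For $i\in I$, let $Y_i$ be the union of the annuli around $A_i$ and the small pieces of type $i$. The $Y_i$ are pairwise disjoint, and $G$ permutes them as it permutes their indices.

\begin{lemma}\label{lem:connected}
Each $Y_i$ is compact, and the complement of the union of any $k-1$ of the $Y_i$ is connected.
\end{lemma}

\begin{proof}
Suppose a piece is adjacent to a curve of type $i$. By Lemma \ref{lem:stabilizer}, the set of types of its adjacent curves is invariant under $\Alt(I-\{i\})$, so this set is $\{i\}$ or $I$. Thus every piece is small or big. A small piece is not $G$-invariant, so it contains no puncture of $S$. Hence $Y_i$ is compact.

Let $W=S-\bigcup_{i\in I}Y_i$. Its components are the big pieces with collars removed; let $r$ be their number. After the punctures of $S$ are filled in, small pieces have negative Euler characteristic and big pieces have Euler characteristic at most $2-k$. Therefore
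\[
r(k-2)\le 2g-2\le 4k-6,
\]
and $r\le 4$. The subgroup $G_0\subset G$ preserving every big piece is thus normal of index at most $24$. Its image in $\Sym(I)$ is a nontrivial normal subgroup, so $G_0$ is transitive on $I$.

Say that $Y_i$ \emph{joins} two components of $W$ if some component of $Y_i$ is adjacent to both. The action of $G_0$ shows that this relation does not depend on $i$. Since $S$ is connected, every component of $Y_i$ is adjacent to $W$, and any two components of $W$ are linked by a sequence of joins. Hence $W\cup Y_i$ is connected for each $i$.
\end{proof}

\subsection{Each $Y_i$ is an annulus}
Equip $H_1(S_g;\C)$ with the complex bilinear intersection form, which is alternating and nondegenerate. For $i\in I$, let $U_i\subset H_1(S_g;\C)$ be the image of $H_1(Y_i;\C)$. These subspaces are pairwise orthogonal. Put $u=\dim H_1(Y_1;\C)$.

\begin{lemma}\label{lem:U}
\leavevmode
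\begin{enumerate}
\item We have $\dim U_i=u\le 3$ and $U_1\cap U_3=0$.
\item The $U_i$, $i\in I$, extend to a sequence of subspaces $U_1,U_2,\dots,U_{n-1}$ such that $\beta U_i=U_j$ whenever $\beta\in B_n$ and $\beta\sigma_i\beta^{-1}=\sigma_j$. Moreover, $U_i\perp U_j$ for $|i-j|\ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y=\bigcup_{i\ne 2k-1}Y_i$. By Lemma \ref{lem:connected} the complement of $Y$ is connected, so $H_2(S_g)\to H_2(S_g,Y)$ is onto. Hence $H_1(Y)\to H_1(S_g)$ is injective. It follows that every $U_i$ has dimension $u$, and that $U_1,U_3,\dots,U_{2k-3}$ are independent. These $k-1$ subspaces lie in $U_{2k-1}^\perp$, which has dimension $2g-u$. Thus $ku\le 2g<4k$.

(2) By Lemma \ref{lem:connected}, the surface $S-Y_1=\bigcup_{j\ne 1}(W\cup Y_j)$ is connected. So, for any $j\in I-\{1\}$, it is the component of the complement of the annuli around $A_1$ that contains $A_j$. By \eqref{eq:A}, a braid commuting with $\sigma_1$ and two other odd generators therefore preserves $Y_1$. Each generator in Fact \ref{fact:braid}(c) is such a braid, so the centralizer of $\sigma_1$ preserves $U_1$.

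For $1\le j\le n-1$ we can now define $U_j=\beta U_1$, where $\beta$ is any braid with $\beta\sigma_1\beta^{-1}=\sigma_j$. For $j\in I$ we may take $\beta\in G$, so this agrees with the earlier definition. Equivariance is immediate. Orthogonality follows from $U_1\perp U_3$ and Fact \ref{fact:braid}(a).
\end{proof}

\begin{lemma}\label{lem:annulus}
Each $Y_i$ is an annulus.
\end{lemma}

\begin{proof}
There are three steps.

\medskip\noindent\emph{Step 1. The generators $\sigma_3,\sigma_4,\dots,\sigma_{n-1}$ all act on $U_1$ by the same map.}

These generators preserve $U_1$ by Lemma \ref{lem:U}(2). Let $J=I-\{1\}$ and $\Lambda=U_1\cap H_1(S_g;\Z)$. The lattice $\Lambda$ has rank $u$ and spans $U_1$. Consider the additive homomorphism
\[
L_J\to\End(\Lambda),\qquad v\mapsto\sum_{j\in J}v_j\cdot(\sigma_j|_\Lambda).
\]
It is symmetric, because the stabilizer in $G$ of the index $1$ preserves $\Lambda$ and induces all permutations of $J$. Its image is free abelian of rank at most $u^2\le 9<|J|-2$, so it is zero by Lemma \ref{lem:collapse}. Thus $\sigma_3$ and $\sigma_5$ agree on $U_1$. Now apply Fact \ref{fact:braid}(b) to the action of $\langle\sigma_3,\dots,\sigma_{n-1}\rangle\cong B_{n-2}$ on $U_1$.

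\medskip\noindent\emph{Step 2. We have $U_i\cap U_{i+1}^\perp=0$ for $1\le i\le n-2$.}

Since $\delta$ shifts the $U_i$, it is enough to treat $i=1$. Suppose that $U_1\cap U_2^\perp\ne 0$. This space is invariant under $\sigma_4$, so it contains an eigenvector $x_1$ of $\sigma_4$, with eigenvalue $\mu$. By Step 1, $\sigma_jx_1=\mu x_1$ for all $j\ge 3$. Put
\[
x_i=\delta^{i-1}x_1\in U_i\cap U_{i+1}^\perp\qquad(1\le i\le n-2).
\]
These $n-2$ vectors are pairwise orthogonal, so their span has dimension at most $g\le n-3$. Hence there is an $m\le n-3$ such that $x_{m+1}$ lies in the span $E$ of $x_1,\dots,x_m$. In particular $\delta E=E$. For $i\le m$ we have $n-i\ge 3$, and so
\[
\sigma_{n-1}x_i=\delta^{i-1}\sigma_{n-i}x_1=\mu x_i .
\]
Thus $\sigma_{n-1}$ acts on $E$ as the scalar $\mu$. Conjugating by powers of $\delta$, we see that every $\sigma_j$ does, so $\delta$ also acts on $E$ as a scalar. Then $x_3$ is a nonzero multiple of $x_1$, which contradicts $U_1\cap U_3=0$.

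\medskip\noindent\emph{Step 3. The subspaces $U_1,U_2,\dots,U_{n-2}$ are independent.}

Suppose that $y_1+\dots+y_m=0$, with $y_i\in U_i$ and $m\le n-2$. The vectors $y_1,\dots,y_{m-1}$ are orthogonal to $U_{m+1}$, so $y_m$ is too. Step 2 gives $y_m=0$, and by induction all the $y_i$ vanish.

\medskip
Step 3 yields $(n-2)u\le 2g\le 2n-6$, so $u\le 1$. Each component of $Y_1$ is a compact surface with boundary, and it is not a disk because it contains a curve of $M$. It therefore contributes at least $1$ to $u$, with equality only for an annulus. Hence $Y_1$ is a single annulus, and so is each $Y_i$.
\end{proof}

\subsection{Finding the transvection}
We can now compute the differences, and with them $\rho$.

\begin{proof}[Proof of Proposition \ref{prop:nonempty}]
By Lemma \ref{lem:annulus}, there are no small pieces and each $A_i$ is a single curve $a_i$. By Lemma \ref{lem:connected}, the union of the pieces with $a_1$ is connected, so there are at most two pieces. Lemma \ref{lem:multitwist} now shows that $d_{13}$ is a multitwist. Since $\CRS(d_{13})=\{a_1,a_3\}$, we have $d_{13}=T_{a_1}^mT_{a_3}^{m'}$ with $m,m'\ne 0$. Conjugating by $G$ gives $d_{ij}=T_{a_i}^mT_{a_j}^{m'}$ for all distinct $i,j\in I$, and $d_{13}d_{31}=1$ gives $m'=-m$. Therefore
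\[
\tau=T_{a_i}^{-m}\rho(\sigma_i)
\]
does not depend on $i\in I$.

Any generator $\sigma_j$ commutes with three distinct odd generators; let $\sigma_i$ be one of them. By \eqref{eq:A}, $\rho(\sigma_j)$ fixes $a_i$, and hence commutes with $\tau$. So $\rho'(\sigma_j)=\tau^{-1}\rho(\sigma_j)$ defines a homomorphism $\rho'$, of which $\rho$ is a transvection. Since all generators are conjugate to $\sigma_1$, there are curves $c_1,\dots,c_{n-1}$ with
\[
\rho'(\sigma_j)=T_{c_j}^m,\qquad c_i=a_i\ \text{ for } i\in I.
\]

If $|i-j|\ge 2$, then $T_{c_i}^m$ commutes with $T_{c_j}^m$ and so fixes $c_j$. Fact \ref{fact:mcg}(f) gives $\iota(c_i,c_j)=0$. Next let $a=c_j$ and $b=c_{j+1}$. If $a=b$, then applying powers of $\rho'(\delta)$ would make all the $c_i$ equal, whereas $a_1\ne a_3$. So $a\ne b$. We finish with the usual computation for twists that satisfy the braid relation (compare \cite[Section 3.5]{FM}). The relation gives $T_a^mT_b^m(a)=b$, which forces $\iota(a,b)\ne 0$ and
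\[
\iota(a,b)=\iota\big(a,T_a^mT_b^m(a)\big)=\iota\big(a,T_b^m(a)\big)=|m|\,\iota(a,b)^2 .
\]
Hence $\iota(a,b)=1$ and $m=\pm 1$. Thus $c_1,\dots,c_{n-1}$ is a chain, and $\rho'$ is $\rho_s$ or $\rho_{-s}$.
\end{proof}

\end{document}
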